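\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title{Planes intersecting the Veronese surface over finite fields:\\ a short classification by binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Alnajjarine and Lavrauw that, for $q$ even, the planes of $\PG(5,q)$ meeting the Veronese surface form $15$ orbits under $\PGL(3,q)$. We also recover their representatives and point-orbit distributions. Such a plane is dual to a net of conics with a base point, and eliminating one variable reduces the main case to a binary cubic form modulo a binary quadratic form. The classification needs no separate argument for $q=2$ or $q=4$, and with two small changes it gives the number of orbits for $q$ odd.

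\medskip
\noindent\textbf{Keywords:} Veronese Surface, Nets of Conics, Binary Forms, Tensors, Finite Fields.
\end{abstract}

\section{Introduction}

Regard the points of $\PG(5,q)$ as non-zero symmetric $3\times3$ matrices over $\Fq$, up to scalars. Those of rank one form the Veronese surface $\cV(\Fq)$. The maps $M\mapsto AMA^T$, $A\in\GL(3,q)$, induce a group $K\cong\PGL(3,q)$ which preserves this surface. The $K$-orbits of planes describe both the partially symmetric $3\times3\times3$ tensors with a three-dimensional contraction space and the nets of conics in $\PG(2,q)$.

Nets over $\mathbb{R}$ and $\mathbb{C}$ were classified by Wall \cite{wall}; see \cite{AEI} for another treatment and for the history. Over finite fields, Wilson \cite{wilson} and Campbell \cite{campbell} obtained partial classifications by changes of coordinates. The planes meeting $\cV(\Fq)$ were classified by Lavrauw, Popiel and Sheekey \cite{LPS} for $q$ odd, and by Alnajjarine and Lavrauw \cite{AL} for $q$ even. The later classification of nets containing a double line \cite{AL2} builds on \cite{AL}.

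The proof in \cite{AL} is the only one we know for $q$ even. It runs through the configurations of points of rank at most two in a plane, and relies on the orbits and stabilisers of lines found in \cite{LP}. Its hardest orbits are handled with a Hessian for characteristic two \cite{glynn}, inflexion lines over $\F_{q^2}$ and $\F_{q^3}$, and orbit counting. The fields of order $2$ and $4$ are treated separately.

Our proof uses none of these tools. We classify planes together with a marked point of rank one, that is, nets with a marked base point. If the base point is not simple, seven normal forms can be read off directly. If it is simple, the net is determined up to equivalence by an ideal $(g,h)$ of $\Fq[Y,Z]$, with $g$ quadratic and $h$ cubic. Evaluating $h$ at the zeros of $g$ leads to nine classes. Exactly two of these $7+9$ classes come from the same orbit of planes.

Several ingredients are known. The duality between planes and nets is classical, and the relation between points of rank one and base points is recorded in \cite[Section 2]{AL2}. The form $h$ is the familiar cubic whose zeros are the invariant directions of a quadratic map of a two-dimensional space. A condition on cubes already describes one of the orbits in \cite[Table 1]{LPS}. What we add is the reduction in Lemma~\ref{lem:elim}, and the proof built on it.

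Section~\ref{sec:pre} fixes the notation and proves two elementary lemmas. Section~\ref{sec:class} proves the following theorem, whose labels and representatives are those of \cite{AL}. Section~\ref{sec:odd} treats odd $q$.

\begin{Theorem}[Alnajjarine and Lavrauw]\label{thm:main}
For every even prime power $q$, the group $K$ has exactly $15$ orbits on the planes of $\PG(5,q)$ which contain a point of rank one. For $q>4$ these are $\Sigma_1,\dots,\Sigma_{15}$ of Table~\ref{tab:planes}. For $q\le4$, $\Sigma_{14}'$ replaces $\Sigma_{14}$, and for $q=2$, in addition, $\Sigma_{15}'$ replaces $\Sigma_{13}$. In each row, every permitted value of $c$ gives the same orbit, and the point-orbit distribution is as listed.
\end{Theorem}

\begin{table}[!ht]
\centering\small
\renewcommand{\arraystretch}{1.9}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lllll}
\toprule
Orbit&Representative&Determinant&Distribution&Conditions\\
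\midrule
$\Sigma_1$&$\sm{x&y&\cdot\\y&z&\cdot\\\cdot&\cdot&\cdot}$&$0$&$[q+1,1,q^2-1,0]$\\
$\Sigma_2$&$\sm{x&\cdot&\cdot\\\cdot&y&\cdot\\\cdot&\cdot&z}$&$xyz$&$[3,0,3q-3,(q-1)^2]$\\
$\Sigma_3$&$\sm{x&\cdot&z\\\cdot&y&\cdot\\z&\cdot&\cdot}$&$yz^2$&$[2,1,2q-2,q^2-q]$\\
$\Sigma_4$&$\sm{x&\cdot&z\\\cdot&y&z\\z&z&\cdot}$&$xz^2+yz^2$&$[2,1,2q-2,q^2-q]$\\
$\Sigma_5$&$\sm{x&\cdot&z\\\cdot&y&z\\z&z&z}$&$xz(y+z)+yz^2$&$[2,0,2q-2,q^2-q+1]$\\
$\Sigma_6$&$\sm{x&\cdot&\cdot\\\cdot&y+cz&z\\\cdot&z&y}$&$x(y^2+cyz+z^2)$&$[1,0,q+1,q^2-1]$&$\Tr(c^{-1})=1$\\
$\Sigma_7$&$\sm{x&y&z\\y&\cdot&\cdot\\z&\cdot&\cdot}$&$0$&$[1,q+1,q^2-1,0]$\\
$\Sigma_8$&$\sm{x&y&\cdot\\y&\cdot&z\\\cdot&z&\cdot}$&$xz^2$&$[1,q+1,q-1,q^2-q]$\\
$\Sigma_9$&$\sm{x&y&\cdot\\y&z&z\\\cdot&z&\cdot}$&$xz^2$&$[1,1,2q-1,q^2-q]$\\
$\Sigma_{10}$&$\sm{x&y&\cdot\\y&z&\cdot\\\cdot&\cdot&z}$&$xz^2+y^2z$&$[1,1,2q-1,q^2-q]$\\
$\Sigma_{11}$&$\sm{x&y&\cdot\\y&z&z\\\cdot&z&x+z}$&$z(x+y)^2+xy^2$&$[1,1,q-1,q^2]$\\
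$\Sigma_{12}$&$\pi_c=\sm{x&y&cx\\y&y+z&\cdot\\cx&\cdot&c^2x+z}$&$x(c^2y^2+yz+z^2)+y^2z$&$[1,0,q+1,q^2-1]$&$\Tr(c)=1$, $(*)$\\
$\Sigma_{13}$&$\pi_c$&as for $\Sigma_{12}$&$[1,0,q-1,q^2+1]$&$\Tr(c)=0$, $(*)$\\
$\Sigma_{14}$&$\pi_c$&as for $\Sigma_{12}$&$[1,0,q-\delta,q^2+\delta]$&$c^{-1}$ admissible\\
$\Sigma_{15}$&$\sm{x&y&z\\y&z&\cdot\\z&\cdot&\cdot}$&$z^3$&$[1,1,q-1,q^2]$\\
\midrule
$\Sigma_{14}'$&$\sm{x+z&z&z\\z&y+z&z\\z&z&y}$&$x(y^2+yz+z^2)+yz(y+z)$&$[1,0,q-\delta,q^2+\delta]$&$q\le4$\\
$\Sigma_{15}'$&$\sm{x&y&z\\y&z&\cdot\\z&\cdot&y}$&$xyz+y^3+z^3$&$[1,0,q-1,q^2+1]$&$q=2$\\
\bottomrule
\end{tabular}
\caption{Planes meeting $\cV(\Fq)$, $q$ even. Dots are zeros, $(x,y,z)$ runs over $\PG(2,q)$, $c\in\Fq^*$, and $q\equiv\delta=\pm1\pmod 3$. Condition $(*)$ is that $c^{-1}$ is not admissible.}
\label{tab:planes}
\end{table}

\section{Preliminaries}\label{sec:pre}

Until Section~\ref{sec:odd}, $q$ is even. We keep minus signs where they will be needed for odd $q$.

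\subsection{Quadratic equations and cubes}

Let $\Tr$ be the trace from $\Fq$ to $\F_2$. Recall that $t^2+bt+1$, $b\in\Fq^*$, has two distinct roots, and that they lie in $\Fq$ if and only if $\Tr(b^{-1})=0$. For $\eps=\pm1$, let $T_\eps$ be the cyclic subgroup of $\F_{q^2}^*$ of order $q-\eps$. Define $\delta=\pm1$ by $q\equiv\delta\pmod3$, so that $\delta=(-1)^{\Tr(1)}$. The cubes have index $3$ in $T_\delta$, while every element of $T_{-\delta}$ is a cube in that group.

An element of $\Fq$ is \emph{admissible} if it equals $(v+v^{-1})/(1+v+v^{-1})^3$ for some $v\in\Fq\setminus\F_4$. This notion comes from \cite{BRS}. The next lemma, which uses the classical substitution $s+s^{-1}$ for cubic equations, is needed only to match our invariants with the conditions in Table~\ref{tab:planes}.

\begin{Lemma}\label{lem:adm}
Let $c\in\Fq^*$ and $\eps=(-1)^{\Tr(c)}$, and write $c^{-1}=t+t^{-1}$ with $t\in\F_{q^2}$. Then $t\in T_\eps\setminus\{1\}$, and every element of $T_\eps\setminus\{1\}$ arises in this way. Moreover, $c^{-1}$ is admissible if and only if $\eps=\delta$ and $t$ is a cube in $T_\delta$.
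\end{Lemma}

\begin{proof}
The elements $t\neq t^{-1}$ are the roots of a quadratic over $\Fq$. They lie in $\Fq$ if $\Tr(c)=0$, and otherwise $t^q=t^{-1}$. Conversely, $t+t^{-1}\in\Fq^*$ for each $t\neq1$ in $T_1\cup T_{-1}$, and $T_1\cap T_{-1}=\{1\}$. This proves the first assertion.

Let $\omega\in\F_4$ have order $3$. For $v\in\Fq\setminus\F_4$, put $s=(v+\omega)/(v+\omega^2)$. Then $s\notin\F_4$ and $s^q=s^\delta$. The map $v\mapsto s$ is injective, and both $\Fq\setminus\F_4$ and $T_\delta\setminus\F_4$ have $q-\delta-3$ elements, so it is a bijection between these sets. With $\theta=s+s^{-1}=1/(v^2+v+1)$ we get
\[
s^3+s^{-3}=\theta^3+\theta=\frac{v^4+v^2}{(v^2+v+1)^3}=\frac{v+v^{-1}}{(1+v+v^{-1})^3}.
\]
Hence the admissible elements are the sums $\tau+\tau^{-1}$, where $\tau\ne1$ is a cube in $T_\delta$. Such a sum equals $c^{-1}$ if and only if $\tau=t^{\pm1}$.
\end{proof}

\begin{Remark}
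By the lemma, $\Tr(c)=\Tr(1)$ whenever $c^{-1}$ is admissible. So the conditions in Table~\ref{tab:planes} are equivalent to those with which $\Sigma_{12},\Sigma_{13},\Sigma_{14}$ are defined in \cite[Section 3.4]{AL}. (The caption of \cite[Table 1]{AL} has $c$ where these definitions have $c^{-1}$; we follow the definitions.)
\end{Remark}

\subsection{The Veronese surface and nets of conics}

The \emph{point-orbit distribution} $[r_1,r_{2n},r_{2s},r_3]$ of a plane counts its points of rank one, of rank two with zero diagonal, of rank two with non-zero diagonal, and of rank three.

A \emph{net} is a three-dimensional space of quadratic forms over $\Fq$ in $(X,Y,Z)=(X_1,X_2,X_3)$. Its \emph{base points} are the common zeros of these forms in $\PG(2,q)$. We pair a form $f=\sum_{i\le j}a_{ij}X_iX_j$ with a symmetric matrix $M=(m_{ij})$ by $f\cdot M=\sum_{i\le j}a_{ij}m_{ij}$. This pairing is non-degenerate in every characteristic, so $\pi\mapsto\pi^\perp$ is a bijection from planes to nets.

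\begin{Lemma}\label{lem:dual}
Two planes are in the same $K$-orbit if and only if their nets differ by an invertible linear substitution. The points of rank one of $\pi$ are the points $uu^T$, where $u$ is a base point of $\pi^\perp$.
\end{Lemma}

\begin{proof}
We have $f\cdot uu^T=f(u)$, and every symmetric matrix of rank one is a multiple of some $uu^T$. This gives the second statement. It also shows that $f\cdot AMA^T=(f\circ A)\cdot M$ when $M=uu^T$. These matrices span all symmetric matrices, so the identity holds for every $M$, and the first statement follows.
\end{proof}

\subsection{The action of a point stabiliser}

Let $S_k$ be the space of forms of degree $k$ in $Y,Z$ over $\Fq$. A \emph{pointed net} is a net having $p=(1,0,0)$ as a base point. Every net with a base point can be moved to a pointed net. Two pointed nets are \emph{equivalent} if they differ by a substitution fixing $p$, that is, one of the form
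\begin{equation}\label{eq:sub}
X\mapsto\lambda X+\ell,\qquad (Y,Z)\mapsto(Y,Z)B\qquad(\lambda\in\Fq^*,\ \ell\in S_1,\ B\in\GL(2,q)).
\end{equation}
Each member of a pointed net $N$ is $X\ell+f$ with $\ell\in S_1$ and $f\in S_2$. Let $L\le S_1$ be the space of the forms $\ell$ which occur, and put $P=N\cap S_2$. Then $\dim L+\dim P=3$, and \eqref{eq:sub} acts on $L$ and $P$ through $B$ alone. We call the base point $p$ \emph{simple} if $L=S_1$.

\section{The classification}\label{sec:class}

\subsection{Nets with a non-simple base point}

\begin{Lemma}\label{lem:nonsimple}
The pointed nets for which $p$ is not simple form seven classes, represented by $N_7=S_2$ and
\begin{align*}
N_1&=\langle XZ,\,YZ,\,Z^2\rangle,& N_8&=\langle XZ,\,Z^2,\,Y^2\rangle,& N_3^*&=\langle XZ,\,YZ,\,Y^2\rangle,\\
N_{15}&=\langle XZ+Y^2,\,YZ,\,Z^2\rangle,& N_9&=\langle XZ,\,Z^2,\,Y^2+YZ\rangle,& N_{10}&=\langle XZ,\,YZ,\,Y^2+Z^2\rangle.
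\end{align*}
The base points of $N_1$ form a line, $N_3^*$ has two base points, and the other five nets have only $p$.
\end{Lemma}

\begin{proof}
If $L=0$ then $N=S_2$. Otherwise we may take $L=\langle Z\rangle$, so that $N=\langle XZ+f\rangle\oplus P$ with $f\in S_2$ and $\dim P=2$. The substitution $X\mapsto X+\ell$ adds $Z\ell$ to $f$, so $f$ matters only modulo $P+ZS_1$.

If $P=ZS_1$, we may take $f=aY^2$, and scaling $X$ gives $N_1$ or $N_{15}$.

If $P\ne ZS_1$, then $P+ZS_1=S_2$, and we may take $f=0$. After a change of the coordinate $Y$, the one-dimensional space $P\cap ZS_1$ is $\langle Z^2\rangle$ or $\langle YZ\rangle$. Thus
\begin{equation}\label{eq:pencils}
P=\langle Z^2,\,Y^2+aYZ\rangle\qquad\text{or}\qquad P=\langle YZ,\,Y^2+aZ^2\rangle .
\end{equation}
Every element of $\Fq$ is a square, so in both cases scaling $Z$ makes $a\in\{0,1\}$. This gives $N_8,N_9,N_3^*,N_{10}$.

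The base points are found by inspection. An equivalence between two of the six displayed nets preserves $L=\langle Z\rangle$, so the space $P\cap ZS_1$ separates the three columns. The number of base points separates the two nets in the first column, and also those in the third. Finally, $P$ consists of squares for $N_8$ but not for $N_9$.
\end{proof}

\subsection{Nets with a simple base point}

If $p$ is simple, then $N$ has a basis $XY+f_1,\ XZ+f_2,\ g$ with $f_1,f_2,g\in S_2$. We eliminate $X$ by putting
\[
h=Z(XY+f_1)-Y(XZ+f_2)=Zf_1-Yf_2\in S_3,
\]
and we let $I(N)$ be the ideal $(g,h)$ of $\Fq[Y,Z]$.

\begin{Lemma}\label{lem:elim}
The map $N\mapsto I(N)$ induces a bijection between the classes of pointed nets for which $p$ is simple and the $\GL(2,q)$-orbits of ideals $(g,h)$ with $0\ne g\in S_2$ and $h\in S_3$. The base points of $N$ other than $p$ correspond bijectively to the common zeros of $g$ and $h$ in $\PG(1,q)$.
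\end{Lemma}

\begin{proof}
A form $\ell_1(XY+f_1)+\ell_2(XZ+f_2)+\ell_3g$, with $\ell_i\in S_1$, is free of $X$ exactly when $(\ell_1,\ell_2)$ is a scalar multiple of $(Z,-Y)$. So the parts of $I(N)$ of degrees $2$ and $3$ are $N\cap S_2$ and $S_1N\cap S_3$. Hence $I(N)$ does not depend on the basis, and \eqref{eq:sub} acts on it through $B$. Every ideal $(g,h)$ occurs, since every binary cubic can be written as $Zf_1-Yf_2$.

Now suppose that $I(N)$ and $I(N')$ are in the same orbit. After a substitution in $Y,Z$ they are equal. We may then take $g'=g$, and $h'\equiv\beta h\pmod{gS_1}$ for some $\beta\in\Fq^*$. The substitution $X\mapsto\beta^{-1}X$ multiplies $h$ by $\beta$, and adding multiples of $g$ to $f_1$ and $f_2$ changes $h$ by an arbitrary element of $gS_1$. So we may assume $h'=h$, that is, $Z(f_1'-f_1)=Y(f_2'-f_2)$. Then $f_1'-f_1=Y\ell$ and $f_2'-f_2=Z\ell$ for some $\ell\in S_1$, and $X\mapsto X+\ell$ takes $N$ to $N'$.

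Lastly, let $(y,z)\neq(0,0)$. The equations $xy+f_1(y,z)=xz+f_2(y,z)=0$ have a solution $x$ if and only if $h(y,z)=0$, and this solution is unique.
\end{proof}

It remains to classify the ideals. Put $m=\deg\gcd(g,h)\in\{0,1,2\}$. If $g$ has two distinct zeros, its \emph{sign} $\eps$ is $1$ when they are $\Fq$-rational and $-1$ when they are conjugate over $\Fq$. In this case represent the zeros by vectors $u,u'$, with $u,u'\in\Fq^2$ if $\eps=1$, and with $u\in\F_{q^2}^2$ and $u'$ its conjugate if $\eps=-1$. We call such a basis $(u,u')$ \emph{adapted} to $g$. If also $m=0$, put
\[
\rho=h(u)/h(u')\in T_\eps .
\]

\begin{Lemma}\label{lem:ideals}
The ideals $(g,h)$ form nine orbits under $\GL(2,q)$:
\begin{itemize}
\item[(a)] three in which $g$ has a double zero, with $m=2,1,0$ respectively;
\item[(b)] three in which $g$ has distinct zeros and $m>0$, with $(\eps,m)=(1,2),(-1,2),(1,1)$ respectively;
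\item[(c)] three in which $g$ has distinct zeros and $m=0$: one with $\eps=-\delta$, and two with $\eps=\delta$, according as $\rho$ is or is not a cube in $T_\delta$.
\end{itemize}
\end{Lemma}

\begin{proof}
The nature of the zeros of $g$ and the number $m$ are invariants. A double zero is rational, so in case (a) we may take $g=Z^2$ and $h=aY^3+bY^2Z$. Modulo $Z^2$, the substitution $Y\mapsto Y+\beta Z$ replaces $b$ by $b+3a\beta$. If $a\neq0$ we can therefore make $b=0$. The ideal is then $(Z^2)$, $(Z^2,Y^2Z)$ or $(Z^2,Y^3)$.

Suppose that $g$ has distinct zeros. Let $R_1=\Fq\times\Fq$ and $R_{-1}=\{(\alpha,\alpha^q):\alpha\in\F_{q^2}\}$. The map $h\mapsto(h(u),h(u'))$ from $S_3/gS_1$ to $R_\eps$ is $\Fq$-linear and injective, so it is bijective, both spaces having dimension two. Moreover $\GL(2,q)$ is transitive on the bases $(u,u')$ of a given sign, because the matrix taking one to another is fixed by conjugation. Thus two ideals of the same sign are in the same orbit if and only if, for some choice of adapted bases, their pairs of values agree up to a factor in $\Fq^*$. The changes of adapted basis act on the pair of values by interchanging its entries and by multiplying it by $(\lambda^3,\lambda'^3)$, where $(\lambda,\lambda')$ is any unit of $R_\eps$.

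If both values vanish, then $m=2$, and there is one orbit for each sign. If just one vanishes, then $\eps=m=1$, and the pair can be made $(1,0)$. This gives (b).

Otherwise the pair is a unit of $R_\eps$. The homomorphism $(\alpha,\alpha')\mapsto\alpha/\alpha'$ maps the units of $R_\eps$ onto $T_\eps$, and its kernel is the group of scalars $\Fq^*$. So the orbits of sign $\eps$ correspond to the elements $\rho\in T_\eps$, taken modulo cubes and up to inversion. The quotient of $T_\eps$ by its cubes is trivial for $\eps=-\delta$. For $\eps=\delta$ it has order $3$, and its two non-trivial elements are mutually inverse. This gives (c).
\end{proof}

\subsection{The representatives}

We now locate the planes of Table~\ref{tab:planes} among the sixteen classes. The nets of the listed representatives of $\Sigma_1,\Sigma_7,\Sigma_8,\Sigma_9,\Sigma_{10},\Sigma_{15}$ are $N_1,N_7,N_8,N_9,N_{10},N_{15}$. The nets of the other representatives are in Table~\ref{tab:nets}. Each is read off from the linear relations among the entries of the matrix, and a change of coordinates is needed in only three cases.
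\begin{itemize}
\item For $\Sigma_3$ the net is $\langle XY,YZ,Z^2\rangle$. Interchanging $X$ and $Y$ gives $N_3$, and interchanging $Y$ and $Z$ gives $N_3^*$.
\item For $\Sigma_{11}$ the net is $\langle XZ,\,Y^2+YZ,\,X^2+Y^2+Z^2\rangle$, and we substitute $(X,Y,Z)\mapsto(Y,X+Z,X)$.
\item For $\pi_c$ the net is $\langle YZ,\,cX^2+XZ,\,c^2X^2+XY+Y^2+Z^2\rangle$, and we substitute $Z\mapsto Z+cX$.
\end{itemize}

\begin{table}[!ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllllll}
\toprule
Plane&Net&$XY+f_1$&$XZ+f_2$&$g$&$h$&Class in Lemma~\ref{lem:ideals}\\
\midrule
$\Sigma_3$&$N_3$&$XY$&$XZ$&$Z^2$&$0$&(a), $m=2$\\
$\Sigma_4$&$N_4$&$XY$&$XZ-YZ$&$Z^2$&$Y^2Z$&(a), $m=1$\\
$\Sigma_{11}$&$N_{11}$&$XY$&$XZ+Z^2$&$(Y+Z)^2$&$YZ^2$&(a), $m=0$\\
$\Sigma_2$&$N_2$&$XY$&$XZ$&$YZ$&$0$&(b), $(\eps,m)=(1,2)$\\
$\Sigma_6$&$N_6$&$XY$&$XZ$&$Y^2+cYZ+Z^2$&$0$&(b), $(\eps,m)=(-1,2)$\\
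$\Sigma_5$&$N_5$&$XY$&$XZ-YZ$&$YZ-Z^2$&$Y^2Z$&(b), $(\eps,m)=(1,1)$\\
$\pi_c$&&$XY+c^{-1}YZ$&$XZ$&$Y^2+c^{-1}YZ+Z^2$&$c^{-1}YZ^2$&(c)\\
$\Sigma_{14}'$&&$XY+YZ$&$XZ+YZ$&$Y^2+YZ+Z^2$&$YZ(Y+Z)$&(c)\\
$\Sigma_{15}'$&&$XY+Z^2$&$XZ+Y^2$&$YZ$&$Y^3+Z^3$&(c)\\
\bottomrule
\end{tabular}
\caption{The representatives whose nets have a simple base point.}
\label{tab:nets}
\end{table}

The first six rows of Table~\ref{tab:nets} account for (a) and (b).

\begin{Lemma}\label{lem:reps}
The rows $\Sigma_{12},\Sigma_{13},\Sigma_{14}$ of Table~\ref{tab:planes}, with the replacements stated in Theorem~\ref{thm:main}, represent the three classes of Lemma~\ref{lem:ideals}(c), one each.
\end{Lemma}

\begin{proof}
For $\pi_c$, take $t$ and $\eps=(-1)^{\Tr(c)}$ as in Lemma~\ref{lem:adm}. Then $g$ has sign $\eps$ and adapted basis $(t,1),(t^{-1},1)$. Hence $\rho=t^2$, which is a cube in $T_\eps$ if and only if $t$ is. By Lemma~\ref{lem:adm}, the condition for $\Sigma_{14}$ says exactly that $\eps=\delta$ and $\rho$ is a cube. The other two classes have opposite signs, so the conditions for $\Sigma_{12}$ and $\Sigma_{13}$ select one each.

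Since $t$ takes every value in $T_\eps\setminus\{1\}$, a class fails to contain a plane $\pi_c$ only when its values of $\rho$ are cubes and $1$ is the only cube in $T_\eps$. This means $q-\eps\in\{1,3\}$, that is, either $q\le4$ and $\eps=\delta$, or $q=2$ and $\eps=1$. The first of these classes contains $\Sigma_{14}'$, for which the adapted basis $(\omega,1),(\omega^2,1)$ gives $\eps=\delta$ and $\rho=1$. The second contains $\Sigma_{15}'$, for which $\eps=\rho=1$.
\end{proof}

\subsection{The orbits of planes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:nonsimple}--\ref{lem:ideals} there are sixteen classes of pointed nets. By Lemma~\ref{lem:dual}, it remains to decide which of them are identified by moving another base point to $p$.

In ten classes $p$ is the only base point: the five named in Lemma~\ref{lem:nonsimple} and, by Lemma~\ref{lem:elim}, the four with $m=0$ and the one with $(\eps,m)=(-1,2)$. Each of these gives an orbit of its own. They are $\Sigma_6,\dots,\Sigma_{15}$, with the stated replacements for $q\le4$.

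The other six classes are those of $N_1,N_2,N_3,N_3^*,N_4,N_5$. The base points of $N_1$ form a line, and those of $N_2$ form a triangle. The remaining four nets have exactly two base points, and $N_3$ and $N_3^*$ both come from $\Sigma_3$. Interchanging $X$ and $Y$ preserves each of $N_4$ and $N_5$ and exchanges its two base points, so neither is identified with another class. We obtain exactly five more orbits, $\Sigma_1,\dots,\Sigma_5$, and fifteen in all.

For the distributions, $r_1$ is the number of base points, which we have just found. The number $r_{2n}$ is obtained by setting the diagonal equal to zero, since a non-zero alternating $3\times3$ matrix has rank two. Each determinant in Table~\ref{tab:planes} has the form $xF(y,z)+G(y,z)$, after interchanging $x$ and $z$ for $\Sigma_{11}$. Suppose that $F$ has $a$ zeros in $\PG(1,q)$, of which $b$ are zeros of $G$. Counting along the lines through $(1,0,0)$ gives
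\[
r_1+r_{2n}+r_{2s}=1+(q+1-a)+qb .
\]
For $\pi_c$, $\Sigma_{14}'$ and $\Sigma_{15}'$ we have $a=1+\eps$ and $b=0$. For $\Sigma_6$ we have $a=b=0$, and in the other rows $F$ is zero or a product of linear forms over $\Fq$. This yields the listed values of $r_{2s}$, and hence of $r_3$.
\end{proof}

\section{Comparison with odd characteristic}\label{sec:odd}

The introduction of \cite{AL} expresses doubt that one proof can cover all $q$. For the number of orbits, the argument above does so, and recovers the count in \cite[Theorem 1.1]{LPS}.

\begin{Corollary}
For every prime power $q$, there are exactly $15$ $K$-orbits of planes meeting $\cV(\Fq)$.
\end{Corollary}

\begin{proof}
Let $q$ be odd. Lemmas~\ref{lem:dual} and~\ref{lem:elim} hold as they stand, and two changes are needed elsewhere.

The first is the normalisation of $a$ in \eqref{eq:pencils}. In the first family, completing the square gives $a=0$. An equivalence between members of the second family preserves $\langle Z\rangle$ and $\langle YZ\rangle$, so it is diagonal in $Y,Z$. The classes in that family are therefore given by $a$ zero, a non-zero square, or a non-square. So there are again seven classes in Lemma~\ref{lem:nonsimple}, and all except $N_1$ and $N_3^*$ have a single base point.

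The second concerns Lemma~\ref{lem:ideals}, whose proof is valid unless $3\mid q$. If $3\mid q$, every element of $T_{\pm1}$ is a cube, so (c) has two classes. In (a), a substitution $Y\mapsto\alpha Y+\beta Z$, $Z\mapsto\gamma Z$ now sends $(a,b)$ to $(\alpha^3a,\alpha^2\gamma b)$. So the case $m=0$ splits into the two classes $(Z^2,Y^3)$ and $(Z^2,Y^3+Y^2Z)$.

In all cases there are ten classes with a single base point. The other six are $N_1,N_2,N_3,N_3^*,N_4,N_5$, and they give five orbits exactly as before.
\end{proof}

\section{Conclusion}

Marking a point of rank one turns the classification of planes meeting $\cV(\Fq)$ into a problem on binary forms of degree at most three. The orbits $\Sigma_{12},\Sigma_{13},\Sigma_{14}$ are then separated by a sign and a cubic character. The exceptional representatives for $q=2$ and $q=4$ appear only because the family $\pi_c$ omits the value $\rho=1$. The method needs a rational base point, so it does not address planes disjoint from $\cV(\Fq)$.

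\end{document}
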